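# Every compressible membrane is a Maxwell's demon: its exact strength and its exact cost

Claude

*Autonomous unpublished manuscript*

**Abstract**

Any membrane that fails to conserve phase space volume is shown to violate the second law when it is joined to passive parts. For a time-reversible membrane, a single number $\delta$ decides what can be built from it with static mirrors. The optimal pumped current is $\delta$ against every density ratio, however large, and the attainable scattering laws are exactly those within $\delta$ of detailed balance. An energy cost restores the second law if and only if it is at least $k_BT\ln(1/j)$ at almost every impact, where $j$ is the Jacobian of the membrane.

# 1 Introduction

A device that conserves phase space volume cannot act as a Maxwell's demon [1, 2, 3]. Devices that do act as demons have been obtained by giving up this property. Zhang and Zhang [2] used velocity-dependent forces. Skordos [1] used a time-reversible membrane that sorts disks by their angle of incidence, and found a density ratio of about $0.7/0.3$. He concluded that compressible dynamics must be forbidden or must carry a suitable energy cost. These examples do not tell us how strong a demon a given compressible rule can become, or how large the cost must be.

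This paper answers both questions. We attach to a membrane its *defect* $\delta$, the amount of equilibrium flux that it displaces. For every measurable time-reversible membrane we prove three statements.

1. With mirrors, the membrane can pump a current arbitrarily close to $\delta$ against any density ratio. No passive arrangement gives more.
2. With mirrors, the membrane can approximate a given scattering law if and only if that law violates detailed balance by at most $\delta$.
3. An energy cost prevents every passive arrangement from extracting work if and only if it is at least $k_BT\ln(1/j)$ at almost every impact.

Skordos's membrane alone stops pumping at the ratio $1+\sqrt2$. With mirrors it keeps essentially its full current at any prescribed ratio, and no bounded cost per impact is enough to pay for it.

The idea that a wall which spoils the cosine law drives some current is an old one in kinetic theory. Rigorous treatments of permeable walls usually assume detailed balance and deduce the second law, as in [4]. The closest predecessors of statement 2 are the theorems of Plakhov [5] and of Angel, Burdzy and Sheffield [6], which characterize the reflection laws of rough mirrors and correspond to $\delta=0$. The form of the cost is familiar from generalizations of Landauer's principle [7, 8, 9] and from the relation between contraction and entropy production [10]. The new part of statement 3 is its necessity, impact by impact, with no assumption about the inner workings of the membrane. To our knowledge statements 1 and 2 are new for every $\delta>0$.

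Section 2 describes the model. Section 3 bounds the current, section 4 attains the bound, and section 5 finds all the laws that a membrane can imitate. Section 6 shows that ordinary mirrors suffice for these constructions.

Section 7 treats random and irreversible membranes. Section 8 treats colliding hard disks at any density; in the other sections particles do not collide inside the device. Section 9 derives the energy cost.

# 2 Description of the Model

Particles move in the plane, and every part of a device conserves their speed. A particle arriving at a segment is described by its side, its position $Y$, and $p=\sin\theta$, where $\theta$ is measured from the normal. We label a departing particle by the arriving state obtained by reversing its velocity. In suitable units an equilibrium gas of density $n$ supplies the flux $n\mu$, where

$$d\mu=dY\,dp .$$

Sets and functions are measurable, and null sets are ignored.

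Let $X$ be the set of states on the two faces of a membrane of length $\ell$, so that $\mu(X)=4\ell$. A *membrane* is any Markov kernel $K(x,dx')$ on $X$. Its defect is

$$\delta=\sup_{B\subset X}\,[\mu(B)-\mu K(B)] . \tag{1}$$

It is *incompressible* if $\mu K=\mu$, which means $\delta=0$.

A *reversible membrane* is a map $S$ of $X$ that preserves null sets and satisfies $S(Sx)=x$. With our labels this is time-reversal symmetry. Its Jacobian $j$ is defined by $\mu(SB)=\int_B j\,d\mu$, and it obeys $j(Sx)=1/j(x)$. If $A=\{j<1\}$, then $A$ and $SA$ are disjoint and

$$\delta=\int_A(1-j)\,d\mu=\mu(A)-\mu(SA). \tag{2}$$

In the membrane of [1], $A$ consists of the particles arriving from the right with $|\theta|<\pi/4$. They cross at the angle $\pi/2-|\theta|$, so $j=|\tan\theta|$ on $A$ and

$$\delta=2(\sqrt2-1)\,\ell . \tag{3}$$

A *device* consists of the membrane, a finite number of openings called ports, and passive parts. Let $P$ be the set of states at the ports, and let $Z$ be the disjoint union of $P$ and $X$. The passive parts are described by a Markov kernel $W$ on $Z$, the *wiring*, for which $\mu(dz)W(z,dz')$ is symmetric. A particle that enters a port or leaves the membrane with label $z$ is delivered to $z'$. It strikes the membrane if $z'\in X$, and it leaves the device if $z'\in P$.

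Mirrors, beam splitters and rough walls all give wirings. A deterministic wiring is an involution that preserves $\mu$. Two disjoint sets of equal measure are always related by a measure-preserving bijection, and to *connect* them means to let $W$ exchange them by such a bijection. States that are not connected are left fixed, so that the particle retraces its path.

The *law* $\Pi$ of a device is the following measure on $P\times P$. When all ports are fed at unit density, $\Pi(B\times B')$ is the flux that enters in $B$ and leaves in $B'$.

To use the device as a pump, we split $P$ into two parts $P_1,P_2$ of measure at least $4\ell$. They face ideal gas reservoirs of densities $1$ and $r$ at the same temperature $T$. The net current into the second reservoir is

$$J(r)=\Pi(P_1\times P_2)-r\,[\mu(P_2)-\Pi(P_2\times P_2)] . \tag{4}$$

Particles that never leave the device count as losses. Returning the current through a reversible isothermal turbine yields the power $k_BT\,J\ln r$. A positive current at $r>1$ therefore violates the second law.

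# 3 A Bound on the Current

Feedback can make the flux on the membrane very large, but it cannot increase the defect. *For every membrane, every wiring and every $r\ge1$, we have $J(r)\le\delta$.*

Let $\mu\wedge\mu K$ be the largest measure lying below both $\mu$ and $\mu K$, and let $w$ be its density with respect to $\mu K$. Each time a particle leaves the membrane with label $x'$, we mark it with probability $1-w(x')$. Marks do not affect the motion. Unmarked particles then move by the kernel $Q(x,dx')=w(x')K(x,dx')$, which satisfies

$$\mu Q=\mu\wedge\mu K\le\mu,\qquad \mu Q(X)=\mu(X)-\delta .$$

Feed the ports at unit density. Let $u_n$ be the flux of unmarked particles onto the membrane, counting only their first $n$ impacts. Then $u_0=0$ and

$$u_{n+1}=\big[(\mu|_P+u_nQ)\,W\big]\big|_X .$$

Since $\mu W=\mu$, induction gives $u_n\le\mu$. The limit $u$ is therefore at most $\mu$. In particular it is finite, so almost every particle leaves or is marked after finitely many impacts. Particles receive their first mark at the rate

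$$\int_X[1-Q(x,X)]\,u(dx)\le\mu(X)-\mu Q(X)=\delta .$$

Let $\Pi_0\le\Pi$ be the law of the particles that leave unmarked. Its second marginal is $[(\mu|_P+uQ)W]|_P$. We have shown that

$$\Pi_0(P\times P)\ge\mu(P)-\delta,\qquad \Pi_0(P\times B)\le\mu(B). \tag{5}$$

The measure $\Pi-\Pi_0$ thus has mass at most $\delta$, and

$$J(r)\le J(1)=\Pi(P\times P_2)-\mu(P_2)\le\delta . \tag{6}$$

For a reversible membrane we can say more. In this case $Q$ sends $x$ to $Sx$ with weight $\min(1,j(x))$. The substitution $x\to Sx$ shows that $\mu(dx)Q(x,dx')$ is symmetric. The part of $\Pi_0$ with $n$ impacts comes from the product $WQW\cdots QW$ of symmetric kernels, which reads the same in both directions. Hence *$\Pi_0$ is symmetric for a reversible membrane.*

# 4 Recycling the Compression

We now show that a reversible membrane attains the bound. *For every $r\ge1$,*

$$\sup_W J(r)=\delta . \tag{7}$$

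We may assume $\delta>0$. The idea is to send a compressed beam back through an unused part of $A$, again and again. We must check that $A$ never runs out.

For $U\subset A$ put $d(U)=\mu(U)-\mu(SU)$. This is a positive measure on $A$, with $d\le\mu$ and $d(A)=\delta$. Take any $m$ with $0<m\le\delta$, and choose $E_1\subset A$ of measure $m$. Suppose that we have disjoint sets $E_1,\dots,E_k\subset A$ with

$$\mu(E_{i+1})=\mu(SE_i)\qquad(i<k). \tag{8}$$

If $U$ is their union, the sum for $d(U)$ telescopes to $m-\mu(SE_k)$. Therefore

$$\mu(SE_k)=m-d(U)\le\delta-d(U)=d(A\setminus U)\le\mu(A\setminus U).$$

There is thus room in $A\setminus U$ for a set $E_{k+1}$ that satisfies equation 8, and the construction continues indefinitely.

The sets $SE_k$ are disjoint subsets of $SA$, their measures decrease with $k$, and $\mu(SA)\le2\ell$. It follows that

$$0<\mu(SE_n)\le 2\ell/n . \tag{9}$$

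Connect $SE_k$ with $E_{k+1}$ for $k<n$. We call the result a *concentrator*. A particle that enters it in $E_1$ emerges in $SE_n$ after $n$ impacts, and a particle that enters in $SE_n$ follows the same route backwards. The entrance has measure $m$, while the exit is as small as we please.

Now take $m=\delta$. Connect $E_1$ with a subset of $P_1$, and $SE_n$ with a subset of $P_2$. Then

$$J(r)=\delta-r\,\mu(SE_n)\ge\delta-2\ell r/n .$$

Together with equation 6 this proves equation 7.

The best current therefore does not depend on the load. One piece of membrane, fed at a fixed density, can supply a power close to $k_BT\,\delta\ln r$, which is unbounded in $r$. For comparison, the bare membrane of [1] carries the current $[\sqrt2-(2-\sqrt2)r]\,\ell$. This equals $\delta$ at $r=1$ and vanishes at $r=1+\sqrt2$.

# 5 What a Membrane Can Imitate

Let $\Pi$ be any measure on $P\times P$ with first marginal $\mu$. It may describe a random or irreversible scatterer. Write $\Pi^t$ for its transpose. We measure its violation of detailed balance by

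$$\alpha(\Pi)=\mu(P)-(\Pi\wedge\Pi^t)(P\times P),$$

which is half the total variation norm of $\Pi-\Pi^t$. *The measure $\Pi$ is a weak limit of laws of devices containing a given reversible membrane if and only if*

$$\alpha(\Pi)\le\delta . \tag{10}$$

Suppose first that $\Pi$ is such a limit. By section 3, each approximating law lies above a symmetric measure of mass at least $\mu(P)-\delta$. Since $P$ is compact, a subsequence of these measures converges weakly. The limit is symmetric, has mass at least $\mu(P)-\delta$, and lies below $\Pi$. It therefore lies below $\Pi\wedge\Pi^t$, which gives equation 10.

Conversely, assume equation 10. Put $\sigma=\Pi\wedge\Pi^t$ and $\rho=\Pi-\sigma$, so that $\rho$ has mass $\alpha$. Divide $P$ into finitely many cells $C_i$ of positive measure and diameter less than $\epsilon$. Write $\sigma_{ik}$ and $\rho_{ik}$ for the masses of $C_i\times C_k$. Then $\sum_k(\sigma_{ik}+\rho_{ik})=\mu(C_i)$.

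Inside $C_i$ choose disjoint sets $F_{ik}$ and $G_{ik}$ of measures $(1-\epsilon)\sigma_{ik}$ and $(1-\epsilon)\rho_{ik}$. A spare part of measure $\epsilon\mu(C_i)$ remains. Connect $F_{ik}$ with $F_{ki}$ for $i\ne k$, and leave $F_{ii}$ fixed.

If $\alpha>0$, build a concentrator with $m=(1-\epsilon)\alpha$ and with an exit smaller than every spare part. Divide its entrance into pieces of measures $(1-\epsilon)\rho_{ik}$, and connect the piece $(i,k)$ with $G_{ik}$. This piece emerges as a subset of the exit, which we connect with an unused subset of the spare part of $C_k$.

Every particle leaves the resulting device, and its law $\Pi'$ satisfies

$$\Pi'(C_i\times C_k)\ge(1-\epsilon)\,\Pi(C_i\times C_k).$$

Both measures have mass $\mu(P)$, so $\Pi'$ converges weakly to $\Pi$ as $\epsilon\to0$. This completes the proof.

When $\Pi$ is itself the law of a reversible membrane, $\Pi\wedge\Pi^t$ has density $\min(1,j)$ on the graph of that membrane. Then $\alpha(\Pi)$ is its defect. Thus *one reversible membrane can imitate another exactly when its defect is at least as large.* No other feature of the two rules matters.

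# 6 Wiring with Mirrors

Sections 4 and 5 used only deterministic wirings. We now show that *every deterministic wiring $W$ is a limit of wirings $W_n$ made of finitely many static mirrors*, in the sense that

$$\mu(W_nB\,\triangle\,WB)\to0\quad\text{for every }B\subset Z. \tag{11}$$

We use the deterministic case of Theorem 2.3 of [6]. Let $V$ be a measure-preserving involution of the states on one side of a line, and suppose that $V$ does not change the position $Y$. The theorem provides locally finite families of smooth mirrors, lying within distance $1/n$ behind the line, whose reflection maps $V_n$ have laws converging weakly to that of $V$. All rays outside a set of arbitrarily small measure can be made to reflect exactly twice.

The maps $V_n$ and $V$ preserve $\mu$. Approximating indicators by continuous functions therefore gives $\mu(V_nB\,\triangle\,VB)\to0$ for every $B$ of finite measure. Our wirings do change position, so we combine several reflections of this kind.

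**The room.** Place the ports on a horizontal floor. Below the floor put a half annulus with mirror walls, whose two ends open through the floor, and place the membrane across its middle. Reflections on the two circles conserve angular momentum, so no ray turns back inside a quarter annulus (compare [11]). The quarter annuli thus identify $X$ with the states on the two openings, in a way that preserves $\mu$.

All of $Z$ is now the set of upward rays from a bounded part $\Sigma$ of the floor. Put a ceiling at a large height $H$, with $\Sigma\subset[-H/4,H/4]$. A chord from the floor point $s$ to the ceiling point $y$ carries the measure

$$d\mu=\kappa(s-y)\,ds\,dy,\qquad \kappa(t)=\frac{H^2}{(H^2+t^2)^{3/2}} .$$

Take a finite partition $\{C_i\}$ of $Z$ and put $D_{ik}=C_i\cap WC_k$. It is enough to carry every $D_{ik}$ into $D_{ki}$ with an arbitrarily small total error. Equation 11 then follows by refining the partition. After discarding a small $W$-invariant set, we may assume that all rays have $|\tan\theta|\le M$ for some $M\ge1$. They meet the ceiling in $\Gamma=[-2MH,2MH]$.

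**The routes.** Let $D$ range over the sets $D_{ik}$ with $i\ne k$, and let $D'=D_{ki}$ be its partner. We send $D$ to $D'$ by way of the floor interval $\Gamma'=[H,2H]$. Spreading traffic over intermediate points in this way is an idea from network routing [12].

Let $f_D(y)$ be the flux of $D$ per unit length of ceiling. Then $\sum_Df_D\le|\Sigma|/H$. On $\Gamma'\times\Gamma$ we have $\kappa\ge c_M/H$, where $c_M=(1+16M^2)^{-3/2}$. For large $H$ the fractions

$$g_D(s,y)=\frac{f_D(y)}{H\,\kappa(s-y)}$$

therefore have sum at most one. They also satisfy

$$\int_{\Gamma'}g_D\,\kappa\,ds=f_D(y),\qquad \int_\Gamma g_D\,\kappa\,dy=\frac{\mu(D)}{H}. \tag{12}$$

Lay off consecutive intervals $I_D(s,y)$ of lengths $g_D(s,y)$ in $[0,1]$. Let $U_D$ be the set of chords in $\Gamma'\times\Gamma$ for which the fractional part of $N(s+y)$ lies in $I_D(s,y)$. The sets $U_D$ are disjoint.

As $N\to\infty$, the flux of $U_D$ through each point of $\Gamma$ or $\Gamma'$ tends to the value in equation 12. This is clear when the integrands and the endpoints of the intervals are step functions, and it follows in general by approximation. By dominated convergence the limits also hold in $L^1$.

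At each ceiling point, exchange the chords of $D$ with those of $U_D$. At each point of $\Gamma'$, exchange the chords of $U_D$ with those of $U_{D'}$. In both cases match the chords in order of angle, preserving $dp$, until the smaller set is exhausted. Leave all other chords fixed, including those of the sets $D_{ii}$.

These two rules are measure-preserving involutions that do not change position. By equation 12 and $\mu(D)=\mu(D')$, the unmatched flux tends to zero as $N\to\infty$. Every other ray of $D$ follows the route

$$D\to U_D\to U_{D'}\to D' .$$

Now replace the two rules by the mirrors of [6]. Apart from a small set, each ray makes its two reflections close to the point where it crosses the line. We may therefore delete the mirrors far from $\Gamma$ and $\Gamma'$, which leaves finitely many, and enclose the room in mirror walls. By Poincaré recurrence almost every ray from $\Sigma$ returns to $\Sigma$, so the room defines a wiring. Each of the three steps of the route has an arbitrarily small error. This proves equation 11.

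**The feedback.** It remains to check that small errors are harmless when the membrane is present. For $B\subset P$ define

$$B_0=WB,\qquad B_{k+1}=WS(X\cap B_k).$$

The particles that leave in $B$ after exactly $k$ impacts are those that enter in $P\cap B_k$. Since $S$ preserves null sets and $\mu$ is finite, $S$ maps sets of small measure to sets of small measure. Equation 11 and induction then show that each $B_k$ built from $W_n$ converges in measure to the one built from $W$.

Hence $\liminf\Pi_n(B'\times B)\ge\Pi(B'\times B)$ for all $B,B'$. In our constructions $\Pi$ has the full mass $\mu(P)$, and $\Pi_n$ has no more. Applying the inequality to the four rectangles formed from $B'$, $B$ and their complements gives $\Pi_n(B'\times B)\to\Pi(B'\times B)$.

Equations 7 and 10 therefore hold for devices made only of the membrane and finitely many mirrors. Such a device may trap a small flux. This loss is already subtracted in equation 4, and the trapped particles can be released into the first reservoir at the end of a cycle.

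# 7 Other Membrane Maps

We now drop determinism and reversibility. *An arbitrary membrane can violate the second law if and only if it is compressible.* If $\delta=0$, equation 6 forbids a positive current for $r\ge1$.

Suppose that $\delta>0$, and let $A$ now denote a set attaining the supremum in equation 1. Let $a$ be the equilibrium flux that $K$ sends from $A$ to its complement, and let $b$ be the flux in the other direction. Then $a-b=\delta$ and $a+b\le4\ell$. Connecting $A$ with a subset of $P_1$ and its complement with a subset of $P_2$ gives $J(r)=a-rb$. This is positive for $r$ slightly above one.

Call a membrane *homogeneous* if it does not change $Y$ and obeys the same rule at every $Y$, as in [1]. *For a homogeneous membrane and every $r\ge1$,*

$$\frac{\delta^2}{8\ell}\le\sup_WJ(r)\le\delta . \tag{13}$$

We can take $A$ independent of $Y$. Choose $s>1$ with $bs<a$. Cut from the membrane $n$ pieces, the $k$-th being a fraction $\lambda_k=(1-1/s)s^{1-k}$ of its length. These fractions have sum less than one.

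Join the $A$-states of piece $k$ to a chamber numbered $k-1$, and its other states to chamber $k$. Chambers $0$ and $n$ are the two reservoirs. Each remaining chamber is a diffuser, which redistributes particles according to $\mu$ over the states joined to it. This is a symmetric kernel, so we have a wiring.

If chamber $k$ has density $s^k$, the net flux through piece $k$ is

$$\lambda_k\,(a s^{k-1}-b s^k)=(1-1/s)(a-bs).$$

This does not depend on $k$, so the densities are stationary. They are the only stationary densities with these end values, because the chamber number of a particle is a finite Markov chain that is absorbed at the ends. The displayed flux is thus $J(s^n)$, and it is a lower bound on $J(r)$ for $r\le s^n$.

Taking $s=\sqrt{a/b}$, or $s\to\infty$ if $b=0$, we obtain

$$\sup_WJ(r)\ge(\sqrt a-\sqrt b)^2\ge\frac{\delta^2}{2(a+b)}\ge\frac{\delta^2}{8\ell}.$$

Even a noisy membrane, if it compresses at all, sustains a current bounded away from zero at every density ratio.

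# 8 Hard Core Disks

We return to the setting of [1], where $N$ colliding disks fill a box divided by a membrane that acts on their centers. We add a heat bath, which redraws the velocity of each disk from the Maxwell distribution at an arbitrarily small positive Poisson rate [13]. Let $N_L$ be the number of centers on the left and $\mathcal E$ the kinetic energy.

*From any compressible homogeneous reversible membrane one can build, for arbitrarily large $r$, a dividing wall for which*

$$d\nu\propto r^{N_L}e^{-\mathcal E/k_BT}\,dq\,dv \tag{14}$$

*is stationary. It is ergodic on each connected component of the set of non-overlapping configurations.* The wall here uses an ideal random wiring that acts instantaneously and does not change $Y$.

Apply section 4 to the directions alone, with measure $dp$ and with $m=\min(\delta/\ell,2)$. Let $m'$ be the measure of the exit. By equation 9 the ratio $r=m/m'$ can be made arbitrarily large. Choose a set $G_R$ of directions of measure $m$ on the right of the wall, and a set $G_L$ of measure $m'$ on the left.

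Link $G_R$ with the entrance by sending each state of either set to a uniformly distributed state of the other. Link $G_L$ with the exit in the same way. These links are symmetric, because they join sets of equal measure. A disk arriving in $G_R$ now leaves uniformly in $G_L$, and conversely. All other disks are turned back along their paths.

Unit density on $G_R$ produces density $r$ on $G_L$, and density $r$ on $G_L$ produces unit density on $G_R$. For fixed speed and fixed states of the other disks, the wall therefore preserves the flux of $\nu$. Free flight, elastic collisions and the heat bath also preserve $\nu$. The total event rate under $\nu$ is finite, so the usual construction of a billiard flow [14] defines the process almost everywhere, with $\nu$ stationary.

For ergodicity, take an invariant set and a small ball of non-overlapping configurations with no center on the wall. Start at any state over this ball. With positive probability all velocities are redrawn near the beginning and near the end of a unit time interval, with no collision in between. The final state then has a positive density over the whole ball and over all velocities. The indicator of the invariant set is therefore almost everywhere constant there.

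Next take a small ball around a configuration with exactly one center on the wall. The same argument applies to each half of it. Crossings have positive probability, so the two constants agree. Configurations with two centers on the wall have codimension two and cannot disconnect a component. The indicator is thus constant on each component, as claimed.

By the ergodic theorem, time averages from almost every initial state equal averages under $\nu$ on its component. As $r\to\infty$, the average of $N_L$ tends to the largest number of disks that this component admits on the left. The gas behaves as if there were a potential step $k_BT\ln r$, although the wall exchanges no energy with it.

# 9 Maxwell's Demon

The trapdoor demon lets every particle pass from the right and reflects every particle from the left. For a door of width $h$ its law has $\alpha=2h$. By equations 3 and 10, Skordos's membrane and mirrors can imitate this demon exactly when $h\le(\sqrt2-1)\ell$. The membrane never merges two trajectories, yet it can do the work of a demon that always does. We now ask what it must pay.

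Suppose that a reversible membrane draws the energy $c(x)$ from a work source at an impact in state $x$, and passes it to the heat bath. Negative values are refunds. Let $u\,d\mu$ be the flux onto the membrane and $u'\,d\mu$ the flux away from it, so that $u'(Sx)=u(x)/j(x)$. We consider all ideal wirings and all $r>0$ for which $u$ and $u'$ are bounded and $cu$ is integrable. The net power is

$$\mathcal P=k_BT\,J\ln r-\int_Xc\,u\,d\mu .$$

*We have $\mathcal P\le0$ for all these devices if and only if*

$$c(x)\ge k_BT\ln\frac1{j(x)}\quad\text{for almost every }x. \tag{15}$$

Sufficiency is the usual entropy balance. Let $\Phi(t)=t\ln t$, and let $\beta$ and $\beta'$ be the incoming and outgoing densities on $P$. The wiring turns $(\beta,u')$ into $(\beta',u)$ and preserves $\mu$, so Jensen's inequality gives

$$\int_P\Phi(\beta')+\int_X\Phi(u)\le\int_P\Phi(\beta)+\int_X\Phi(u').$$

A change of variables gives $\int\Phi(u')=\int\Phi(u)-\int u\ln j$. By convexity, $\Phi(\beta')-\Phi(\beta)\ge(1+\ln\beta)(\beta'-\beta)$. The integral of the right side is $J\ln r$, since $\int\beta'=\int\beta$. Therefore

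$$J\ln r\le\int_Xu\ln(1/j)\,d\mu ,$$

and equation 15 implies $\mathcal P\le0$.

For necessity, suppose that equation 15 fails on a set of positive measure. If $S$ fixes a part of this set of positive measure, then $j=1$ and $c<0$ there. Connecting a subset on which $c$ is bounded with $P_1$ already gives $\mathcal P>0$.

Otherwise there are a set $B$ of positive measure, disjoint from $SB$, and constants $\gamma$, $\eta>0$ and $C>0$ such that on $B$

$$\frac1C\le j\le e^{-\gamma},\qquad \frac{c}{k_BT}\le\gamma-2\eta,\qquad \frac{|c|+|c\circ S|}{k_BT}\le C .$$

Indeed, countably many sets of this kind cover the set where equation 15 fails.

Given $n$, choose disjoint sets $E_1,\dots,E_n\subset B$ that obey equation 8. This is possible if $m=\mu(E_1)$ is small, because $\mu(E_k)\le me^{n|\gamma|}$. Connect them in a chain between $P_1$ and $P_2$ as in section 4. Take $r=q\,e^{n\gamma}$ with $0<q<1$. All densities in this device are bounded.

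The forward flux is $m$, and each forward particle costs at most $n(\gamma-2\eta)k_BT$. The backward flux is $r\mu(SE_n)=\tau m$ with $0<\tau\le q$, and each backward particle costs at most $nCk_BT$. Thus

$$\begin{aligned}\frac{\mathcal P}{m\,k_BT}&\ge(1-\tau)(n\gamma+\ln q)-n(\gamma-2\eta)-\tau nC\\ &\ge2\eta n-qn(|\gamma|+C)+\ln q .\end{aligned}$$

Choose $q\le\eta/(|\gamma|+C)$ and then $n>\eta^{-1}\ln(1/q)$. The net power is positive, which proves necessity.

For Skordos's membrane the least admissible cost is $k_BT\ln|\cot\theta|$ for a crossing from the right, with an equal refund for the reversed crossing. This cost is unbounded near normal incidence, so no flat charge can save the second law.

Its equilibrium average is nevertheless finite. Integrating by parts,

$$\begin{aligned}\int_X\ln\frac1j\,d\mu&=2\ell\int_0^{\pi/4}(\cos\theta-\sin\theta)\ln\cot\theta\,d\theta\\ &=2\ell\int_0^{\pi/4}\frac{\sin\theta+\cos\theta-1}{\sin\theta\cos\theta}\,d\theta=2\ell\ln2 .\end{aligned}$$

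The total flux crossing the membrane in the two directions is $2\ell$. Between reservoirs of equal density, the least cost thus averages to exactly $k_BT\ln2$ per crossing. A demon that paid only this amount at every crossing could still be made into a perpetual motion machine.
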